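\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\cP}{\mathcal P}

\title{A Short Proof of Razborov's Theorem on the Caccetta--H\"aggkvist Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Razborov proved the triangle case of the Caccetta--H\"aggkvist conjecture for
oriented graphs that avoid three particular induced subgraphs on four vertices.
We give a one-page proof of his theorem, with the exact bound. It finds, in a
minimal counterexample, four disjoint sets that are too large to fit together.

A separate counting argument then shows that one of the three forbidden
subgraphs, the Twisted Circle, can be removed from the hypothesis.
\end{abstract}

\section{Introduction}\label{intro}

When the extremal examples for a problem are built recursively, it is natural to
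look for the pieces of that recursion in a hypothetical counterexample, and to
reason about them in place of single vertices. This note does so for a special
case of the Caccetta--H\"aggkvist conjecture.

\medskip
For triangles, the conjecture \cite{CaH} says that an oriented graph on $n$
vertices with no directed triangle $\vec C_3$ has a vertex of outdegree at most
$\frac{n-1}3$. The bound is attained by the circulant graphs of Behzad,
Chartrand and Wall \cite{BCW} and, as Bondy \cite{Bon} noticed, by their
lexicographic products. Hladk\'y, Kr\'al' and Norin \cite{HKN} showed that
minimum outdegree $0.3465n$ forces a directed triangle. The recent proofs of
Seymour's second neighborhood conjecture \cite{OAI,BCCT} cover the version in
which indegrees are also at least $n/3$. As far as we know, the outdegree
version is still open.

It has been proved for several hereditary classes. Lichiardopol \cite{Lic}
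treated graphs of independence number two. Seymour (unpublished, see \cite{Raz})
treated graphs whose in-neighborhoods are tournaments, and Aboulker, Aubian and
Charbit \cite{AAC} derived this case from a decomposition theorem. Razborov
\cite{Raz} treated a class, defined by three forbidden induced subgraphs, that
contains all the extremal examples above (Theorem~\ref{main}).

His proof, the only one we are aware of, works with \emph{critical} edges, which
lead from a vertex to a vertex of least outdegree inside its out-neighborhood.
Five claims about such edges prepare a nine-term inequality found with flag
algebras. The inequality is verified by case analysis, corrected for lower-order
terms, and averaged along a cycle of critical edges.

\medskip
We work instead with \emph{blocks}: sets whose vertices all have the same
out-neighbors outside the set. Our only structural claim says that one block
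gives rise to another. We apply it twice, starting from a largest block, and the
theorem follows from a one-line count. No critical edges, flag inequality or
averaging are involved. The complete proof occupies Sections~\ref{blocks}
and~\ref{proof}.

At the end of \cite{Raz}, Razborov asks whether any of his three forbidden
subgraphs can be removed. In Section~\ref{extra}, which is not needed for the
proof of his theorem, we use blocks to remove one (Theorem~\ref{stronger}).

\medskip
Several ingredients are borrowed. Applying induction to a subset, as in
\eqref{ind} below, and averaging indegrees are standard tools for this problem.
From \cite{Raz} we keep the plan of comparing the out-neighborhoods of three
consecutive vertices, with the Twisted Circle keeping the first and the third
apart. Blocks are a one-sided form of the classical notion of a module. The
closest precedent for our use of them is \cite{AAC}, where adjacency is
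propagated along a strongly connected subgraph, the graph is partitioned into
maximal ``hubs'', and induction is applied inside the parts. That paper assumes
that all in-neighborhoods (or all out-neighborhoods) are tournaments, which we
do not. No result from the literature is used in our proofs.

\section{Main results}\label{results}

An \emph{orgraph} is a finite non-empty digraph with no loops and at most one
edge between any two vertices. We write $v\to w$ for an edge, $N^+(v)$ for the
set of out-neighbors of $v$, and $\Gamma|_T$ for the subgraph of $\Gamma$ induced
by $T$. Two distinct vertices are \emph{adjacent} if an edge joins them in either
direction, and \emph{independent} otherwise. Two sets of vertices are
\emph{separated} if they are disjoint and no edge joins them in either direction.

The three forbidden orgraphs have vertices $a,b,c,d$ and exactly these edges:
\begin{center}
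\begin{tabular}{ll}
In-Pendant:     & $a\to b\to c$, \quad $a\to c$, \quad $d\to b$;\\
Out-Pendant:    & $a\to b\to c$, \quad $a\to c$, \quad $b\to d$;\\
Twisted Circle: & $a\to b\to c\to d$, \quad $a\to d$.
\end{tabular}
\end{center}

\begin{theorem}[Razborov \cite{Raz}]\label{main}
Every $\vec C_3$-free orgraph on $n$ vertices with no induced In-Pendant,
Out-Pendant or Twisted Circle has a vertex of outdegree at most $\frac{n-1}3$.
\end{theorem}

\begin{theorem}\label{stronger}
Every $\vec C_3$-free orgraph on $n$ vertices with no induced In-Pendant or
Out-Pendant has a vertex of outdegree at most $\frac{n-1}3$.
\end{theorem}

\section{Blocks}\label{blocks}

Let $\Gamma$ be a counterexample to the theorem being proved (either one) with
the least number $n$ of vertices, and let $V$ be its vertex set. Then $n\ge2$,
and all outdegrees, being integers, are at least $n/3$. If
$\emptyset\ne T\subsetneq V$, then by minimality some $v\in T$ has fewer than
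$|T|/3$ out-neighbors in $T$. This vertex satisfies
\begin{equation}\label{ind}
|N^+(v)\setminus T|>\frac{n-|T|}3.
\end{equation}

Call a non-empty set $K\subsetneq V$ a \emph{block} if $N^+(v)\setminus K$ is the
same for all $v\in K$, and denote this common set by $X(K)$. Every single vertex
is a block. By \eqref{ind}, every block satisfies
\begin{equation}\label{size}
|X(K)|>\frac{n-|K|}3.
\end{equation}
In particular $X(K)\neq\emptyset$. Hence $\Gamma|_{X(K)}$ has a terminal strong
component, that is, a non-empty strongly connected set $L\subseteq X(K)$ with no
edge from $L$ to $X(K)\setminus L$. We call any such $L$ a \emph{successor}
of~$K$.

\begin{claim}\label{next}
If $L$ is a successor of a block $K$, then $L$ is a block, and $X(L)$ is
separated from $K$.
\end{claim}

\begin{proof}
Consider any edge $v\to w$ with $v\in L$ and $w\notin L$. We must show that
$\{w\}$ is separated from $K$ and that all vertices of $L$ send an edge to $w$.

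For every $u\in K$ we have $u\to v\to w$, so $w\ne u$ and $w\not\to u$. Also
$w\notin X(K)$, because $L$ is terminal. Thus $\{w\}$ is separated from $K$.

Fix $u\in K$. If $b\to c$ is an edge inside $L$ and $w$ is adjacent to $b$, then
$w$ is adjacent to $c$, since otherwise $u,b,c,w$ induce an In-Pendant or an
Out-Pendant. As $w$ is adjacent to $v$ and $L$ is strongly connected, $w$ is
adjacent to all of $L$. If $w$ had an out-neighbor in $L$, a path in $L$ from that
vertex to $v$ would contain an edge $b\to c$ with $w\to b$ and $c\to w$, giving a
$\vec C_3$. So all vertices of $L$ send an edge to $w$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $K_1$ be a block of maximum size, $K_2$ a successor of $K_1$, and $K_3$ a
successor of $K_2$. Put $X_i=X(K_i)$ and pick any $v_i\in K_i$, so that
$v_1\to v_2\to v_3$. By Claim~\ref{next}, $X_2$ is separated from $K_1$, and $X_3$
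is separated from $K_2$. The four sets $K_1,X_1,X_2,X_3$ are pairwise disjoint:
\begin{itemize}
\item $K_1$ misses $X_1$ by definition and $X_2$ by separation. A vertex
$x\in K_1\cap X_3$ would give the triangle $x\to v_2\to v_3\to x$.

\item For $i=1,2$, the vertex $v_i$ is adjacent to all of $X_i$ and to none of
$X_{i+1}$, so $X_i\cap X_{i+1}=\emptyset$.

\item A vertex $x\in X_1\cap X_3$ would give $v_1\to v_2\to v_3\to x$ and
$v_1\to x$. Here $v_3\in X_2$ is independent of $v_1$, and $x\in X_3$ is
independent of $v_2$. This is an induced Twisted Circle.
\end{itemize}
By \eqref{size} and the choice of $K_1$, each $X_i$ has more than $(n-|K_1|)/3$
vertices. Therefore
\[
n\ \ge\ |K_1|+|X_1|+|X_2|+|X_3|\ >\ |K_1|+3\cdot\frac{n-|K_1|}3\ =\ n,
\]
a contradiction. This proves Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{stronger}}\label{extra}

Now let $\Gamma$ be a minimal counterexample to Theorem~\ref{stronger}.
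Section~\ref{blocks} still applies, but the sets $X_1$ and $X_3$ above may meet.
We replace one of the three out-neighborhoods by an in-neighborhood. Since
in-neighborhoods are large only on average, we need a partition into blocks over
which to average. Call a block \emph{strong} if it induces a strongly connected
orgraph.

\begin{claim}\label{partition}
The inclusion-maximal strong blocks form a partition $\cP$ of $V$. For each
$P\in\cP$ there is $f(P)\in\cP$ such that $X(f(P))$ is separated from $P$.
\end{claim}

\begin{proof}
Single vertices are strong blocks, so the maximal ones cover $V$. Suppose that
two distinct maximal strong blocks $K$ and $L$ meet. As $K$ is strong, there is an
edge from $K\cap L$ to some $y\in K\setminus L$, and then $y\in X(L)$.
Symmetrically, some $z\in L\setminus K$ lies in $X(K)$. Thus $z\to y$ and
$y\to z$, which is impossible.

Given $P\in\cP$, take a successor $L$ of $P$. By Claim~\ref{next} it is a strong
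block, so it lies in a member $f(P)$ of $\cP$. Then $X(f(P))\subseteq X(L)$, and
$X(L)$ is separated from $P$.
\end{proof}

For $Q\in\cP$, let $S_Q$ be the (possibly empty) union of all $P\in\cP$ with
$f(P)=Q$. The sets $S_Q$ are disjoint and cover $V$, and $S_Q$ is separated from
$X(Q)$. For a vertex $x\in P\in\cP$ with $f(P)=Q$, define
\begin{align*}
I_x&=\{y\in V\setminus P:\ y\to x\},\\
A_x&=\{y\in S_Q\setminus P:\ x\to y\},\\
B_x&=\{y\in S_Q\setminus P:\ x\text{ and }y\text{ are independent}\}.
\end{align*}

\begin{claim}\label{local}
In this notation, $3|I_x|+2|P|+|A_x|+\frac12|B_x|<n+|Q|$.
\end{claim}

\begin{proof}
The set $W=V\setminus X(Q)$ contains $S_Q$ and every vertex adjacent to a vertex
of $S_Q$. By \eqref{size}, $3|W|<2n+|Q|$.

First, $I_x$, $P$, $X(P)$ and $B_x$ are pairwise disjoint subsets of $W$. Applying
\eqref{size} to $P$, we get
\begin{equation}\label{first}
3|I_x|+2|P|+3|B_x|<n+|Q|.
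\end{equation}

Second, let $T=P\cup A_x$. Then $T\subseteq S_Q\ne V$, so \eqref{ind} provides
$v\in T$ for which $Z=N^+(v)\setminus T$ has more than $(n-|T|)/3$ vertices. No
vertex of $Z$ sends an edge to $x$. Indeed, if $v\in P$ then
$Z\subseteq X(P)\subseteq N^+(x)$, and if $v\in A_x$ then such an edge would close
a $\vec C_3$. Hence $I_x$, $T$ and $Z$ are pairwise disjoint subsets of $W$, and
\begin{equation}\label{second}
3|I_x|+2|P|+2|A_x|<n+|Q|.
\end{equation}
The mean of \eqref{first} and \eqref{second} implies the claim.
\end{proof}

It remains to sum Claim~\ref{local} over all $x\in V$. Put
$\sigma=\sum_{P\in\cP}|P|^2$. Counting the edges between different members of
$\cP$ by heads and by tails, and using \eqref{size}, we have
\[
3\sum_x|I_x|=3\sum_{P\in\cP}|P|\,|X(P)|>n^2-\sigma.
\]
Next, consider the unordered pairs of vertices that lie in the same $S_Q$ but in
different members of $\cP$. Such a pair is counted once by the sets $A_x$ if it is
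adjacent, and twice by the sets $B_x$ if it is independent. So
\[
\sum_x\Bigl(|A_x|+\tfrac12|B_x|\Bigr)
=\tfrac12\Bigl(\sum_{Q\in\cP}|S_Q|^2-\sigma\Bigr).
\]
The terms $2|P|$ add up to $2\sigma$. Altogether,
\[
n^2+\tfrac12\sigma+\tfrac12\sum_{Q\in\cP}|S_Q|^2
\ <\ n^2+\sum_{Q\in\cP}|Q|\,|S_Q|.
\]
This says that $\sum_{Q\in\cP}(|Q|-|S_Q|)^2<0$, a contradiction.
Theorem~\ref{stronger} follows. \qed

\bigskip
The two Pendants enter both proofs only through Claim~\ref{next}. We do not know
whether either of them can be removed as well.

\end{document}
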